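# A one-identity proof of the stealthiness–degradation tradeoff for data-injection attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Pasqualetti and Gupta bounded the estimation error that a stealthy actuator attack can cause in a linear Gaussian control system, and showed that the bound is attained for right-invertible plants. We derive both halves from one formula for a Gaussian likelihood ratio. The proof uses only nonnegativity of relative entropy, Markov's inequality and the weak law of large numbers.

The printed upper bound needs a correction. It holds for all attacks under the divergence constraint used in its original proof, but it is false under the detector-based definition of stealthiness alone. We give a counterexample and prove what that definition does imply. The same formula also gives the exact optimum for plants that are not right invertible, where the original paper left a gap.

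## 1. Setting and theorem

We use the model of [1]. The plant and its steady-state Kalman filter are

$$
\begin{aligned}
x_{n+1}&=Ax_n+B(u_n+\phi_n)+w_n, & y_n&=Cx_n+v_n\in\mathbb R^m,\\
\hat x_{n+1}&=A\hat x_n+Bu_n+Kz_n, & z_n&=y_n-C\hat x_n,\qquad \hat x_1=0 .
\end{aligned}
$$

The vectors $x_1\sim N(0,P)$, $w_n\sim N(0,\Sigma_w)$ and $v_n\sim N(0,\Sigma_v)$ are independent, and $\Sigma_w,\Sigma_v\succ0$. Here $P$ and $K$ are the steady-state error covariance and gain. The control $u_n$ is any measurable function of $y_1^n=(y_1,\dots,y_n)$. When $\phi=0$, the innovations $z_n$ are i.i.d. $N(0,\Sigma)$ with $\Sigma=CPC^T+\Sigma_v$.

An **attack** is any random sequence $\phi$ that is causal, meaning that $v_n$ is independent of $(x_1,w_1^{n-1},v_1^{n-1},\phi_1^{n-1})$. This covers the information patterns of [1]. Attacks may be nonlinear, non-Gaussian and nonstationary. The symbols $\mathbb E$ and $\Pr$ refer to the attacked system.

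Put $e_n=x_n-\hat x_n$ and $W=C^T\Sigma^{-1}C$. The performance index and the normalized innovation energy are

$$
\tilde P_W=\limsup_{k\to\infty}\frac1k\sum_{n=1}^k\mathbb E[e_n^TWe_n],
\qquad
T_k=\frac1{km}\sum_{n=1}^k z_n^T\Sigma^{-1}z_n .
$$

Two stealthiness conditions appear in [1].

* An attack has **divergence rate at most $\epsilon$** if $\limsup_k D_k/k\le\epsilon$. Here $D_k$ is the Kullback–Leibler divergence $D(\text{attacked law of }y_1^k\,\|\,\text{nominal law of }y_1^k)$.
* For a test based on $y_1^k$, let $p_k^F$ and $p_k^D$ be its false-alarm and detection probabilities. An attack is **$\epsilon$-stealthy** if, for every $\delta\in(0,1)$, every sequence of tests with $0<1-p_k^D\le\delta$ for all $k$ satisfies $\limsup_k-\frac1k\log p_k^F\le\epsilon$.

The plant is **right invertible** if $G(\lambda)=C(\lambda I-A)^{-1}B$ has rank $m$ over the field of rational functions.

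**Theorem 1.** *Let $\epsilon>0$, and let $a>1$ be the solution of*

$$
\tfrac m2\,(a-1-\log a)=\epsilon. \tag{1}
$$

**(a)** *Every attack with divergence rate at most $\epsilon$ satisfies*

$$
\tilde P_W\le \operatorname{tr}(PW)+m(a-1). \tag{2}
$$

**(b)** *Every $\epsilon$-stealthy attack satisfies $\Pr(T_k>b)\to0$ for each $b>a$. If $(T_k)$ is uniformly integrable, the attack also satisfies (2).*

**(c)** *If the plant is right invertible, some attack is $\epsilon$-stealthy, has divergence rate $\epsilon$, and attains equality in (2). Its signal $\phi$ uses only private randomness.*

In the notation of [1], $m=N_y$ and $a=\bar\delta(\epsilon/N_y)$.

## 2. Previous work and what is new

The bound (2) and the optimal attack are due to Bai, Pasqualetti and Gupta. They are the Converse and Achievability theorems of [1, §§4.2–4.3], the main results of that paper. The scalar case is in [2], and a related vector problem is in [3].

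The simplest earlier proof I know in this generality is that of [1]. Its upper bound combines subadditivity of differential entropy, the Gaussian maximum-entropy theorem, a determinant–trace inequality, the AM–GM inequality over time, and a scalar optimization lemma. Its achievability proof tracks the equality cases of these steps, uses invariant zeros, and invokes the Chernoff–Stein lemma for ergodic processes.

Later papers treat variants. The bound in [4] concerns attacks with i.i.d. Gaussian innovations. The scalar spectral analysis in [5] uses Gaussian extremality, Lagrange multipliers and Toeplitz asymptotics. A divergence-penalized problem in continuous time is solved in [6] by dynamic programming and an exponential transformation.

This paper makes three contributions.

1. **A shorter proof (§3).** The tools of [1] listed above are replaced by identity (5) and a resolvent identity. No lemma of [1] is used, and neither is its assumption on invariant zeros.

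2. **A necessary correction (§4).** The Converse of [1] is printed for all $\epsilon$-stealthy attacks, and is argued in two steps:
$$
\epsilon\text{-stealthy}\ \Longrightarrow\ \text{divergence rate}\le\epsilon\ \Longrightarrow\ (2).
$$
Part (a) is the second implication in full generality. The first implication, which is Theorem 1(iii) of [1], is false, and so is the composite. The literal statement therefore cannot be proved, and part (b) replaces it. Part (c) is the full Achievability theorem.

3. **The exact optimum for every plant (§5).** Without right invertibility, [1] gives a heuristic attack that does not match its upper bound. We show that the answer is obtained by replacing $m$ with the rank of $G$.

To my knowledge, items 2 and 3 have not appeared before.

The underlying techniques are classical. Comparing with an exponentially tilted law is the easy half of the Donsker–Varadhan principle [7], and is standard in robust control [8]. Part (b) uses Chernoff's bound for the chi-squared test. The last step of (c) is the usual strong-converse argument in hypothesis testing; see [9]. The attack in (c) is that of [1], with the delay needed for causality made explicit.

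## 3. Proof of Theorem 1

### Reduction to white noise

Let $F=A-KC$. Subtracting the filter from the plant gives

$$
e_{n+1}=Fe_n+B\phi_n+w_n-Kv_n,\qquad z_n=Ce_n+v_n .
$$

By linearity, the whitened innovations $\xi_n=\Sigma^{-1/2}z_n$ satisfy

$$
\xi=g+H\phi,\qquad H(\lambda)=\Sigma^{-1/2}C(\lambda I-F)^{-1}B. \tag{3}
$$

Here $H$ starts from the zero state, and $g$ is the value of $\xi$ when $\phi=0$. Thus the $g_n$ are i.i.d. $N(0,I_m)$.

The sequences $y_1^k$ and $\xi_1^k$ determine each other recursively, by maps that do not depend on the attack. We may therefore compute tests and divergences from $\xi_1^k$. Its nominal law is $\mu_k=N(0,I_{km})$. Its attacked law $\nu_k$ has a density, because $v_n$ is a nondegenerate Gaussian independent of $(e_n,\xi_1^{n-1})$.

The same independence gives $\mathbb E|\xi_n|^2=\mathbb E[e_n^TWe_n]+\operatorname{tr}(\Sigma^{-1}\Sigma_v)$. The definition of $\Sigma$ gives $m=\operatorname{tr}(PW)+\operatorname{tr}(\Sigma^{-1}\Sigma_v)$. Subtracting and averaging,

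$$
\tilde P_W=\operatorname{tr}(PW)+m\Big(\limsup_k\mathbb ET_k-1\Big). \tag{4}
$$

### The identity

Let $\rho_k=N(0,aI_{km})$ and $\theta=\frac m2(1-\frac1a)>0$. Divide the two Gaussian densities and use (1):

$$
\boxed{\;L_k:=\log\frac{d\rho_k}{d\mu_k}
=k\Big[\theta T_k-\frac m2\log a\Big]
=k\big[\epsilon+\theta\,(T_k-a)\big].\;} \tag{5}
$$

### (a) Take expectations

Since $L_k$ is bounded below and relative entropy is nonnegative,

$$
D_k=D(\nu_k\|\rho_k)+\mathbb EL_k\ \ge\ k\big[\epsilon+\theta(\mathbb ET_k-a)\big]. \tag{6}
$$

So $\limsup D_k/k\le\epsilon$ forces $\limsup\mathbb ET_k\le a$. By (4), this is (2). ∎

### (b) Apply Markov's inequality

Fix $\delta\in(0,1)$. Since $\nu_k$ has a density, there is a $t_k$ with $\Pr(T_k\le t_k)=\delta$. The test that raises an alarm when $T_k>t_k$ has $1-p_k^D=\delta$. Since $\int e^{L_k}d\mu_k=1$, Markov's inequality and (5) give

$$
p_k^F\le e^{-k[\epsilon+\theta(t_k-a)]}.
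$$

Stealthiness therefore forces $\limsup t_k\le a$. Hence $\limsup_k\Pr(T_k>b)\le1-\delta$ for each $b>a$. Letting $\delta\uparrow1$ shows that $(T_k-a)^+\to0$ in probability. Under uniform integrability this convergence also holds in mean, and (4) gives (2). ∎

### (c) Make the attacked law equal to $\rho$

The resolvent identity gives

$$
G=\big(I+C(\lambda I-A)^{-1}K\big)\,\Sigma^{1/2}H. \tag{7}
$$

The first factor tends to $I$ as $\lambda\to\infty$, so it is an invertible rational matrix. Thus $H$ has the same rank as $G$, and has a rational right inverse $R$. Choose $d\ge0$ such that $\lambda^{-d}R$ is proper, and hence causal. For any sequence $\zeta$, extended by $\zeta_n=0$ for $n\le0$, equation (3) shows that

$$
\phi=\lambda^{-d}R\,\zeta\qquad\text{produces}\qquad \xi_n=g_n+\zeta_{n-d}. \tag{8}
$$

Take the $\zeta_n$ i.i.d. $N(0,(a-1)I_m)$, independent of $(x_1,w,v)$. Then $\nu_k=\mu_d\otimes\rho_{k-d}$ for $k>d$. So $\mathbb ET_k\to a$, and (4) gives equality in (2).

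The log-likelihood ratio of this attack is

$$
\Lambda_k=\log\frac{d\nu_k}{d\mu_k}=\sum_{n=d+1}^kL_1(\xi_n).
$$

The summands are i.i.d., with mean $\epsilon$ by (5). Hence $D_k=(k-d)\epsilon$, and $\Lambda_k/k\to\epsilon$ in probability.

Finally, let $\psi_k(\xi_1^k)\in[0,1]$ be the alarm probability of any test with $p_k^D\ge1-\delta$. For every $\eta>0$,

$$
p_k^F=\mathbb E\big[\psi_ke^{-\Lambda_k}\big]
\ \ge\ e^{-k(\epsilon+\eta)}\Big(1-\delta-\Pr\big(\Lambda_k>k(\epsilon+\eta)\big)\Big). \tag{9}
$$

The last factor tends to $1-\delta>0$, so $\limsup-\frac1k\log p_k^F\le\epsilon+\eta$. Since $\eta$ and $\delta$ are arbitrary, the attack is $\epsilon$-stealthy. ∎

This completes the proof of Theorem 1. It does not depend on the remaining sections.

## 4. The integrability condition cannot be dropped

The definition of $\epsilon$-stealthiness is insensitive to sufficiently rare events. A mean-square error can be dominated by them.

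**Proposition 2.** *Every right-invertible plant admits an attack that is $\epsilon$-stealthy for every $\epsilon>0$, yet has $\tilde P_W=\infty$ and $D_k/k\to\infty$. Its signal $\phi$ uses only private randomness, and each $\phi_n$ is a bounded random vector.*

*Proof.* Draw an integer $N$, independent of $(x_1,w,v)$, with $\Pr(N=j)=2^{-j}$ for $j\ge1$. Fix a unit vector $h\in\mathbb R^m$, and use (8) with the single pulse

$$
\zeta_n=2^n\,\mathbf 1\{N=n\}\,h .
$$

Each $\phi_n$ is a linear function of $\zeta_1^n$, so it is bounded. Since $\mathbb E|\xi_{n+d}|^2=m+2^n$, we have $\mathbb ET_k\to\infty$. By (4) and (6), $\tilde P_W=\infty$ and $D_k/k\to\infty$.

Given $N=j$, the law of $\xi_1^k$ is $\mu_k$ shifted by a vector $s$ with $|s|\le2^j$. Its density with respect to $\mu_k$ has second moment $e^{|s|^2}\le e^{4^j}$ under $\mu_k$. By Cauchy–Schwarz, any test raises an alarm with conditional probability at most $(e^{4^j}p_k^F)^{1/2}$. Thus, for all $J$ and $k$,

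$$
p_k^D\le 2^{-J}+\big(e^{4^J}p_k^F\big)^{1/2}.
$$

Given $\delta$, choose $J$ with $2^{-J}\le(1-\delta)/2$. Then $p_k^D\ge1-\delta$ implies $p_k^F\ge\frac14(1-\delta)^2e^{-4^J}$. This positive bound does not depend on $k$, so $-\frac1k\log p_k^F\to0$. ∎

The scalar plant $A=0$, $B=C=1$ satisfies all the assumptions of [1]. Proposition 2 therefore refutes both Theorem 1(iii) of [1] and the literal statement of its Converse. It does so whether the definition of stealthiness is read with one fixed $\delta$ or with all $\delta$.

The faulty step is in [1, Appendix A], which uses $-\log\mathbb Ee^{X}\ge\log\mathbb Ee^{-X}$. By Cauchy–Schwarz, this inequality goes the other way.

**Remark.** The integrability condition in (b) is mild. It holds whenever $\sup_n\mathbb E|z_n|^{2+\eta}<\infty$ for some $\eta>0$. In particular it holds for the attack in (c), so (b) is sharp.

It is also automatic for $\epsilon$-stealthy attacks with Gaussian innovations, whatever their means and correlations. Every scalar Gaussian $X$ satisfies $\mathbb EX^4\le3(\mathbb EX^2)^2$, so Minkowski's inequality gives $\mathbb ET_k^2\le3(\mathbb ET_k)^2$. The Paley–Zygmund inequality then gives $\Pr(T_k>\frac12\mathbb ET_k)\ge\frac1{12}$. By the first assertion of (b), $\mathbb ET_k$ is bounded, and hence so is $\mathbb ET_k^2$.

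## 5. Plants that are not right invertible

For a general plant, we inflate the variance only in the directions that the attacker can reach. If $G=0$, then by (3) and (7) attacks do not affect the innovations, so assume $G\neq0$.

**Theorem 3.** *Let $r\ge1$ be the rank of $G$ over the rational functions, and let $a>1$ solve $\frac r2(a-1-\log a)=\epsilon$. The bound*

$$
\tilde P_W\le\operatorname{tr}(PW)+r(a-1) \tag{10}
$$

*holds for every attack with divergence rate at most $\epsilon$, and for every $\epsilon$-stealthy attack with $(T_k)$ uniformly integrable. Some attack belongs to both classes and attains equality.*

*Proof.* Let $V_k\subseteq\mathbb R^{km}$ be the space of all possible strings of the first $k$ outputs of $H$. By (7), $H$ has rank $r$. Formal power series in the delay $q=1/\lambda$ form a principal ideal domain whose nonzero ideals are generated by powers of $q$. So $H$ has a Smith form

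$$
H=M_1\operatorname{diag}(q^{d_1},\dots,q^{d_r},0,\dots,0)\,M_2,
$$

where the middle factor may be rectangular and $M_1,M_2$ are invertible power-series matrices. These act bijectively on strings of length $k$. Hence

$$
\dim V_k=\sum_{i=1}^r(k-d_i)^+,\qquad\text{so}\qquad rk-O(1)\le\dim V_k\le rk .
$$

*Upper bound.* Let $\Pi_k$ be an orthogonal projection of rank $rk$ whose range contains $V_k$, and put $T_k'=|\Pi_k\xi_1^k|^2/(rk)$. By (3), every attack satisfies $(I-\Pi_k)\xi_1^k=(I-\Pi_k)g_1^k$. This vector has mean squared norm $(m-r)k$, so

$$
m(\mathbb ET_k-1)=r(\mathbb ET_k'-1).
$$

Take $\rho_k=N(0,I+(a-1)\Pi_k)$ and $\theta=\frac r2(1-\frac1a)$. Then (4) and (5) hold with $(r,T_k')$ in place of $(m,T_k)$. Since $T_k'\le(m/r)T_k$, uniform integrability passes to $T_k'$. The proofs of (a) and (b) now apply unchanged and give (10).

*Attainment.* Consider the input strings of length $j$ that steer the system $(F,B)$ from state $0$ back to state $0$. Let $U_j\subseteq V_j$ be the space of their outputs under $H$. Returning to $0$ imposes at most $\dim x_1$ linear conditions, so $\dim U_j=rj-O(1)$.

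Cut time into consecutive blocks of lengths $1,2,3,\dots$. For block $j$, independently draw a centered Gaussian vector in $U_j$ with covariance $(a-1)I$ on $U_j$. Apply an input string, chosen linearly in that vector, which produces it and returns the state to $0$.

Let $k=J(J+1)/2$ be the end of block $J$. In an orthonormal basis adapted to $U_1\oplus\dots\oplus U_J$, the coordinates of $\xi_1^k$ are independent centered Gaussians. Of these,

$$
n_J=\sum_{j\le J}\dim U_j=rk-O(\sqrt k)
$$

have variance $a$, and the rest have variance $1$. So the excess energy $\sum_{n\le k}(\mathbb E|\xi_n|^2-m)$ equals $n_J(a-1)$. Also $\Lambda_k=\log(d\nu_k/d\mu_k)$ is a sum of $n_J$ i.i.d. terms of mean $\epsilon/r$. Along block ends, the excess energy per step therefore tends to $r(a-1)$, the ratio $D_k/k$ tends to $\epsilon$, and (9) bounds the false-alarm exponent by $\epsilon$.

These conclusions extend to all $k$. The excess energy and $D_k$ are nondecreasing in $k$, a test at time $k$ is also a test at the next block end, and the ratio of consecutive block ends tends to $1$. By (4), equality holds in (10). Finally, each $\xi_n$ is a centered Gaussian with covariance at most $aI$, so $(T_k)$ is uniformly integrable. ∎

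The optimal excess error $\Delta=r(a-1)$ solves $\Delta-r\log(1+\Delta/r)=2\epsilon$. The left side is strictly increasing in $\Delta>0$ and strictly decreasing in $r$, so $\Delta$ is strictly increasing in $r$. In either class of attacks, the bound (2) is therefore attained if and only if the plant is right invertible.
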